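\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\rule{2mm}{2mm}$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
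\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf The Gauss law constraint for QCD on an infinite lattice,
by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grundling and Rudolph constructed a field C*-algebra for Hamiltonian QCD on an
infinite lattice and applied the T-procedure to its Gauss law constraint. Their
final theorem assembles the local physical algebras into an inductive limit
inside the full physical algebra. We give a short proof of this theorem. One
positive map, the average over the compact group of all gauge transformations,
determines the constraint data of the local systems and of the full system at
the same time. The proof also shows that the inductive limit is the whole
physical algebra, which they left open. We recover their isomorphism type for
the local physical algebras whenever the region contains a loop. Their explicit
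formulas for the local constraint data do not hold in the crossed product for
which they are stated. We give the correct ones, and prove theirs for the
algebra generated by the concrete gauge unitaries.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Hamiltonian approach to lattice QCD, the physical observables are
obtained from a field algebra by imposing gauge invariance and the Gauss law.
For a finite lattice this was done by Kijowski and Rudolph~\cite{KR,KR1}, and
their reduction was compared with Rieffel induction by Stienstra and van
Suijlekom~\cite{SvS}. Grundling and Rudolph~\cite{GR} treated the infinite
lattice. They built a kinematic algebra from the infinite tensor product
of~\cite{GN}, formed its discrete crossed product with the local gauge group,
and enforced the constraint by the T-procedure of Grundling and
Hurst~\cite{GH}. Dynamics was added in~\cite{GR2}, on a different algebra.

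Our subject is the solution of the full constraint system, Theorem~4.20
of~\cite{GR}. (All statement numbers and comments refer to the arXiv version.)
It says that the constraint data of an increasing chain of bounded regions are
the restrictions of the data of the full system. The local physical algebras
$\cR_i$ then have an inductive limit $\cR_0$ inside the full physical algebra
$\cR$. The proof in~\cite{GR}, which is the only one we know, uses the
inclusion criteria of Grundling and Lled\'o~\cite{GL} and extends Dirac states
from one region to the next through maximal tensor products. The algebras
$\cR_i$ are computed in a separate and much longer argument, with open
projections in the bidual. Whether $\cR_0=\cR$ is left open.

We replace both arguments by one observation. Haar averaging extends to a
positive map $\Phi$ on the crossed product, and every bounded linear map which
is insensitive to the gauge unitaries factors through $\Phi$. Applied to
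states, this gives the Dirac states. Applied to $F\mapsto\Phi(FX)$, where $X$
is an observable, it shows that $\Phi$ is the constraining homomorphism. Since
$\Phi$ does not depend on the region, all the compatibility statements follow,
and so does $\cR_0=\cR$. Apart from the model itself, we use only the basic
properties of the T-procedure listed in Sect.~\ref{Tproc}. No result
of~\cite{GR} is assumed.

One part of~\cite{GR} cannot be reproved as it stands. The formulas for the
local constraint data in its Theorems~4.12--4.14 and~4.16 rest on a relation
which fails in the crossed product. Theorem~4.20 is not affected, and we prove
all of it. For the other statements we give a counterexample, the correct
formulas, and a modified local algebra in which the original formulas hold.

The ingredients have well-known precedents. Discrete crossed products were
used for constraints in~\cite{Gr}, and the correspondence between Dirac states
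and invariant states is Proposition~4.2 of~\cite{GR}. Comparing constraint
systems through their Dirac states is the method of \cite[Sect.~3.1]{GL}. The
map $\Phi$ is an analogue, for the discrete crossed product, of Rosenberg's
description of a fixed point algebra as a corner~\cite{Ros}. Our key step
identifies the observables with the multiplicative domain of $\Phi$, in the
sense of Choi~\cite{Choi}.

In Sect.~\ref{Model} we recall the model and the T-procedure.
Sect.~\ref{Enforce} contains the whole proof of the main result,
Theorem~\ref{Main}. In Sect.~\ref{Local} we compute the algebras $\cR_i$ and
compare with the formulas of~\cite{GR}.

\section{The field algebra and its constraints}
\label{Model}

This section fixes notation for the constructions of~\cite{GR}. We write
$[\,\cdot\,]$ for the closed linear span, $\cK(\cH)$ for the compact operators
on $\cH$, and $\cA^+$ for the algebra $\cA$ with a new identity adjoined. Haar
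measures are normalized.

\subsection{The kinematic algebra.}

The sites are $\Lambda^0=\Z^3$, and $\Lambda^1$ is the set of nearest
neighbour links, each with a fixed orientation. The structure group
$G\subset U({\bf V})$ is a nontrivial connected compact Lie group, where
$\dim{\bf V}<\infty$.

For each link $\ell$ fix a strictly increasing sequence of finite rank
projections $E^{(\ell)}_n$ on $L^2(G)$ which converge strongly to $\un$,
commute with left and right translations, and fix the constant function
$\psi_0=1$. Let $\cH_\Lambda$ be the tensor product of one copy of $L^2(G)$
for each link, with reference vector $\psi_0$. The gauge field algebra
$\cL[E]$ is the closed span of the operators $\bigotimes_\ell A_\ell$ on
$\cH_\Lambda$, where all $A_\ell$ are compact and
$A_\ell\in\{E_n^{(\ell)}\mid n\in\N\}$ for all but finitely many $\ell$.
(In~\cite{GR} these tensors are taken as multipliers of Blackadar's
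product~\cite{Bla} for the projections $E_1^{(\ell)}$. That product is simple
and acts nondegenerately on $\cH_\Lambda$, so its multipliers act faithfully
and the two definitions agree.) The kinematic algebra is
\[
\fA:={\rm CAR}\big(\ell^2(\Lambda^0,{\bf V})\big)\otimes\cL[E].
\]

Fix an increasing chain $S_1\subset S_2\subset\cdots$ of bounded open convex
sets with union $\R^3$. Let $\Lambda^0_i$ be the set of sites in $S_i$ and
$\Lambda^1_i$ the set of links which meet $S_i$. (One may take the links
contained in $S_i$ instead. Both conventions occur in~\cite{GR}, and all we do
holds for either.) The local algebra $\fA_i\subset\fA$ is generated by the
elementary tensors whose fermion part is supported in $\Lambda_i^0$ and whose
entries outside $\Lambda_i^1$ are projections $E_n^{(\ell)}$. The $\fA_i$
increase and have dense union. Separating the finitely many factors which
belong to $S_i$ from the others gives
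\begin{equation}
\label{split}
\fA_i\cong\cK(\cH_i)\otimes\cT_i,\qquad
\cH_i:={\rm Fock}\big(\ell^2(\Lambda^0_i,{\bf V})\big)\otimes
L^2\big(G^{\Lambda_i^1}\big),
\end{equation}
where $\cT_i$ is the commutative C*-algebra spanned by the tails
$\bigotimes_{\ell\notin\Lambda_i^1}E^{(\ell)}_{n_\ell}$.

\subsection{Gauge transformations and the full field algebra.}

The compact group $\bG:=G^{\Lambda^0}$ acts on $\fA$ by automorphisms
$\alpha_\zeta$. On the fermions $\alpha_\zeta(a(f))=a(\zeta\cdot f)$, and on a
link $(x,y)$ the action is conjugation by the unitary
$\psi\mapsto\psi(\zeta(x)^{-1}\,\cdot\,\zeta(y))$. The local gauge group
$\Gamma$ is the dense subgroup of finitely supported elements. Let
$\Gamma_i\subset\Gamma$ be the compact subgroup of elements supported on the
endpoints of the links which meet $S_i$.

The tails are gauge invariant. Hence in (\ref{split}) we have
$\alpha_\zeta={\rm Ad}\,W_\zeta\otimes{\rm id}$, where $W$ is a strongly
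continuous unitary representation on $\cH_i$ which factors through the
coordinate projection $\bG\to\Gamma_i$. So $\zeta\mapsto\alpha_\zeta(A)$ is
norm continuous for $A\in\fA_i$, and by density for all $A\in\fA$.

Put $\fB:=\fA^+$ and $\fB_i:=\fA_i+\C\un\subset\fB$. The full field algebra,
called $\cF_e$ in~\cite{GR}, is the full crossed product
$\cF:=\fB\rtimes_\alpha\Gamma$, with $\Gamma$ discrete. It is generated by
$\fB$ and unitaries $U_\gamma$ which implement $\alpha_\gamma$,
$\gamma\in\Gamma$. Its local subalgebras are
\[
\cF_i:=[\,BU_\gamma\mid B\in\fB_i,\ \gamma\in\Gamma_i\,].
\]
We allow $i=\infty$, with $\fB_\infty:=\fB$, $\Gamma_\infty:=\Gamma$ and
$\cF_\infty:=\cF$. Then for every $i\le\infty$ the algebra $\fB_i$ is preserved
by $\bG$, and
\begin{equation}
\label{dense}
\alpha_{\Gamma_i}(B)\ \hbox{ is norm dense in }\ \alpha_{\bG}(B)
\qquad\hbox{for all }B\in\fB_i.
\end{equation}
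A superscript $\alpha$ denotes the $\bG$-invariant part of an algebra.

The Gauss law constraints are the unitaries $U_{\exp(Y\delta_x)}$, for $Y$ in
the Lie algebra of $G$ and $x\in\Lambda^0$. Let $\cU_i$ consist of those which
lie in $U_{\Gamma_i}$. As $\exp$ is onto $G$, the set $\cU_i$ generates the
group $U_{\Gamma_i}$.

\subsection{The T-procedure.}
\label{Tproc}

Let $\cU=\cU^*$ be a set of unitaries in a unital C*-algebra $\cF$. A state
$\omega$ is a {\bf Dirac state} if $\omega(\cU)=\{1\}$, and $\cU$ is
{\bf first class} if there is such a state. The constraint data are
\[
\cN:=[\cF(\cU-\un)],\qquad \cD:=\cN\cap\cN^*,\qquad
\cO:=\{X\in\cF\mid XD-DX\in\cD\ \ \forall D\in\cD\},
\]
the {\bf physical algebra} $\cR:=\cO/\cD$, and the quotient map
$\xi:\cO\to\cR$. We need three general facts about first class systems
\cite[Sect.~2]{GL}:
\begin{itemize}
\item[(T1)] A Dirac state satisfies $\omega(UF)=\omega(F)=\omega(FU)$ for all
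$F\in\cF$, $U\in\cU$.
\item[(T2)] $\cN=\{F\in\cF\mid\omega(F^*F)=0$ for all Dirac states $\omega\}$.
\item[(T3)] $\cO=\{X\in\cF\mid X\cD\cup\cD X\subseteq\cD\}$. This C*-algebra
contains every element which commutes with $\cU$, and $\cU-\un\subseteq\cD$.
\end{itemize}
Since $UV-\un=U(V-\un)+(U-\un)$, nothing changes if we replace $\cU$ by the
group it generates. We write $\cN_i,\cD_i,\cO_i,\cR_i,\xi_i$ for the data of
$(\cF_i,\cU_i)$, equivalently of $(\cF_i,U_{\Gamma_i})$, and omit the index
when $i=\infty$.

\section{Enforcing the Gauss law}
\label{Enforce}

\subsection{The gauge average.}

\begin{Lemma}
\label{Average}
There is a positive unital linear map $\Phi:\cF\to\fB^\alpha$ with
\begin{equation}
\label{Phi}
\Phi(BU_\gamma)=\int_{\bG}\alpha_\zeta(B)\,d\zeta,
\qquad B\in\fB,\ \gamma\in\Gamma.
\end{equation}
It has the following properties, for all $i\le\infty$.
\begin{itemize}
\item[{\rm (i)}] $\Phi(\cF_i)=\fB_i^\alpha$. For $F\in\cF$, $A\in\fB^\alpha$
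and $\gamma\in\Gamma$ we have $\Phi(AF)=A\Phi(F)$ and
$\Phi(U_\gamma F)=\Phi(F)=\Phi(FU_\gamma)$.
\item[{\rm (ii)}] Let $T$ be a bounded linear map from $\cF_i$ to a Banach
space, such that $T(U_\gamma F)=T(F)=T(FU_\gamma)$ for all $F\in\cF_i$,
$\gamma\in\Gamma_i$. Then $T=T\circ\Phi$ on $\cF_i$.
\end{itemize}
\end{Lemma}

\begin{pf}
Represent $\fB$ faithfully and unitally on a Hilbert space $\cH$. The
covariant pair
\[
(\rho(B)f)(\zeta):=\alpha_{\zeta^{-1}}(B)f(\zeta),\qquad
(\rho(U_\gamma)f)(\zeta):=f(\gamma^{-1}\zeta)
\]
defines a representation $\rho$ of $\cF$ on $L^2(\bG,\cH)$. Let $J$ be the
isometry of $\cH$ onto the constant functions. Then $\Phi(F):=J^*\rho(F)J$ is
positive and unital, and satisfies (\ref{Phi}). As the products $BU_\gamma$
span a dense subspace, (\ref{Phi}) gives (i).

For (ii), let $B\in\fB_i$ and $\gamma,\zeta\in\Gamma_i$. Then
\[
T(BU_\gamma)=T(B)=T(U_\zeta BU_\zeta^*)=T(\alpha_\zeta(B)).
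\]
By (\ref{dense}) the outer terms are equal for all $\zeta\in\bG$. Integration
over $\zeta$ gives $T(BU_\gamma)=T(\Phi(BU_\gamma))$, and these $BU_\gamma$
span a dense subspace of $\cF_i$.
\end{pf}

\subsection{The constraint data.}

\begin{Theorem}
\label{Data}
For every $i\le\infty$ the system $(\cF_i,\cU_i)$ is first class, and
\begin{align}
\label{D}
\cD_i&=\{F\in\cF_i\mid\Phi(F^*F)=0=\Phi(FF^*)\},\\
\label{O}
\cO_i&=\{F\in\cF_i\mid F-\Phi(F)\in\cD_i\}=\fB_i^\alpha+\cD_i.
\end{align}
The restriction of $\Phi$ to $\cO_i$ is a *-homomorphism onto $\fB_i^\alpha$
with kernel $\cD_i$. Thus $\cR_i\cong\fB_i^\alpha$.
\end{Theorem}

\begin{pf}
If $\varphi$ is a state of $\fB_i^\alpha$, then $\varphi\circ\Phi$ is a Dirac
state of $\cF_i$, because $\Phi(U_\gamma)=\un$. Every Dirac state has this
form, by (T1) and Lemma~\ref{Average}(ii). So (T2) gives
$\cN_i=\{F\in\cF_i\mid\Phi(F^*F)=0\}$, which proves (\ref{D}).

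By Lemma~\ref{Average}(i), $\Phi$ vanishes on $\cN_i$. Fix $X\in\cO_i$ and put
$T(F):=\Phi(FX)$ for $F\in\cF_i$. Let $\gamma\in\Gamma_i$. Then
$T(U_\gamma F)=T(F)$. Moreover $(U_\gamma-\un)X\in\cD_i$ by (T3), so
$F(U_\gamma-\un)X\in\cN_i$, and hence $T(FU_\gamma)=T(F)$.
Lemma~\ref{Average} now yields
\[
\Phi(FX)=\Phi\big(\Phi(F)X\big)=\Phi(F)\,\Phi(X),\qquad F\in\cF_i.
\]
Thus $\Phi$ is a *-homomorphism on $\cO_i$, and by (\ref{D}) its kernel there
is $\cD_i$. Finally, $\fB_i^\alpha$ commutes with the constraints, so it lies
in $\cO_i$, and $\Phi$ is the identity on it. This gives the range of the
homomorphism, and (\ref{O}).
\end{pf}

\subsection{From the local systems to the full system.}

We come to the main result. Its first sentence is Proposition~4.18
of~\cite{GR}, parts (i)--(iii) are Theorem~4.20 there, and (iv) answers the
question which follows that theorem.

\begin{Theorem}
\label{Main}
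The pairs $(\cF_i,\cU_i)$, $i\in\N$, form a system of local quantum
constraints, i.e.\ they are first class and $\cU_i=\cU_j\cap\cF_i$ for
$i\le j$. Moreover:
\begin{itemize}
\item[{\rm (i)}] For $i\le j$ we have $\cO_i\subseteq\cO_j$ and
$\cD_i=\cD_j\cap\cO_i$. The induced maps $\cR_i\to\cR_j$ are unital embeddings
and define an inductive limit $\cR_0:=\varinjlim\cR_i$.
\item[{\rm (ii)}] We have $\cO_i\subseteq\cO$ and $\cD_i=\cD\cap\cO_i$. The
maps $\xi_i(X)\mapsto\xi(X)$ are unital embeddings $\cR_i\to\cR$, compatible
with those in {\rm (i)}, so that $\cR_0\subseteq\cR$.
\item[{\rm (iii)}] We have $\cD_i=\cD\cap\cF_i$, $\cO_i=\cO\cap\cF_i$ and
$\cR_0=\xi\big(C^*(\cO\cap\bigcup_{i\in\N}\cF_i)\big)$.
\item[{\rm (iv)}] $\cR_0=\cR\cong(\fA^\alpha)^+$.
\end{itemize}
\end{Theorem}

\begin{pf}
The systems are first class by Theorem~\ref{Data}. Represent $\cF$ on
$\ell^2(\Gamma)$ by sending $\fA$ to zero and $U_\gamma$ to left translation.
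Then $\cF_i$ preserves $\ell^2(\Gamma_i)$, so $U_\gamma\in\cF_i$ only if
$\gamma\in\Gamma_i$. Hence $\cU_i=\cU_j\cap\cF_i$.

Let $i\le j\le\infty$. The condition in (\ref{D}) does not involve $i$, so
$\cD_i=\cD_j\cap\cF_i$. Since $\Phi(\cF_i)\subseteq\cF_i$, it then follows from
(\ref{O}) that $\cO_i=\cO_j\cap\cF_i$. In particular $\cD_i=\cD_j\cap\cO_i$.
Under the isomorphisms of Theorem~\ref{Data}, the map
$\xi_i(X)\mapsto\xi_j(X)$ becomes the inclusion
$\fB_i^\alpha\subseteq\fB_j^\alpha$. This proves (i), (ii) and the first two
equalities in (iii). The last one holds because
$\cO\cap\bigcup_i\cF_i=\bigcup_i\cO_i$, and a *-homomorphism has closed range.

As $\bigcup_{i\in\N}\fB_i$ is dense in $\fB$, its image
$\bigcup_{i\in\N}\fB_i^\alpha$ under $\Phi$ is dense in
$\fB^\alpha=(\fA^\alpha)^+$. This is (iv).
\end{pf}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The commutant $\cU_i'$ of the constraints in $\cF_i$ lies between
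$\fB_i^\alpha$ and $\cO_i$. Hence $\cU_i'/(\cU_i'\cap\cD_i)=\cR_i$ for all
$i\le\infty$. In this sense the T-procedure agrees with the traditional
method, also on the infinite lattice.
\item Lemma~\ref{Average} and Theorem~\ref{Data} use only that a compact group
acts continuously, preserves $\fB_i$, and satisfies (\ref{dense}). So they
apply equally to the finite lattice algebra $\cK(\cH_i)^+\rtimes\Gamma_i$
of~\cite{GR}, where $\Gamma_i$ is discrete in the crossed product and compact
in the average.
\end{enumerate}

\section{The local physical algebras}
\label{Local}

In this section $i$ is finite. We decompose the representation $W$ of
$\Gamma_i$ as
\[
\cH_i=\bigoplus_{\sigma\in\Sigma_i}\C^{d_\sigma}\otimes\cM_\sigma,
\]
where $\Sigma_i$ is the countable set of irreducible representations which
occur, and $\cM_\sigma\neq\{0\}$ is the multiplicity space of $\sigma$. The
trivial representation occurs, since the product of the Fock vacuum with the
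constant function is invariant. Its multiplicity space is the space $\cH_i^G$
of invariant vectors. Let $P$ be the projection onto $\cH_i^G$.

\subsection{Their structure.}

\begin{Theorem}
\label{Structure}
\begin{itemize}
\item[{\rm (i)}] The map $\Phi$ induces an isomorphism
$\cR_i\cong\big(\bigoplus_{\sigma\in\Sigma_i}
\cK(\cM_\sigma)\otimes\cT_i\big)^+$, where the sum is a $c_0$-sum.
\item[{\rm (ii)}] If $\Lambda_i^1$ contains a closed loop, as it does for all
large $i$, then $\cR_i\cong\big(\cK(\cH_i^G)\otimes\cT_i\big)^+$.
\end{itemize}
\end{Theorem}

\begin{pf}
(i) In (\ref{split}) the average acts on the first factor only, so
$\fA_i^\alpha=\cK(\cH_i)^\alpha\otimes\cT_i$. By Schur's lemma,
$\cK(\cH_i)^\alpha=\bigoplus_\sigma\un\otimes\cK(\cM_\sigma)$. Now use
Theorem~\ref{Data}.

(ii) Choose a loop in which no link is repeated, and let $w$ be the real part
of the trace, in ${\bf V}$, of the parallel transport around it. This is a
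gauge invariant, nonconstant, real analytic function on the connected manifold
$G^{\Lambda_i^1}$. Its level sets therefore have measure zero, and
multiplication by $w$ has no eigenvector in $\cH_i$. This operator commutes
with $W$, so it preserves each $\C^{d_\sigma}\otimes\cM_\sigma$. Hence every
$\cM_\sigma$ is infinite dimensional and separable, and (i) becomes
\[
\cR_i\cong\big(\cK(\cH_i^G)\otimes c_0(\Sigma_i)\otimes\cT_i\big)^+.
\]
For a link $\ell\notin\Lambda_i^1$ we have
$[E_n^{(\ell)}\mid n\in\N]\cong c_0(\N)$. Splitting off this link gives
$\cT_i\cong c_0(\N)\otimes\cT'$, where $\cT'$ is spanned by the remaining
tails. As $\Sigma_i\times\N$ is in bijection with $\N$, we get
$c_0(\Sigma_i)\otimes\cT_i\cong\cT_i$.
\end{pf}

\noindent{\bf Remark:}
Part (ii) is the isomorphism type stated in Theorem~4.16 of~\cite{GR}. It is
stated there without the loop hypothesis, which however cannot be omitted. Let
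$G=U(1)$ act by scalars on ${\bf V}=\C^2$, and let $S_i$ be a small ball around
a site. Invariance at the neighbouring sites forces a vector to be constant in
the link variables, and invariance at the centre then excludes fermions. So
$\dim\cH_i^G=1$ and $(\cK(\cH_i^G)\otimes\cT_i)^+$ is commutative. But the
one-fermion vectors which are constant in the link variables show that some
$\cM_\sigma$ has dimension at least two. By (i), $\cR_i$ is not commutative.

\subsection{Restriction to the gauge invariant vectors.}

Theorem~4.16 of~\cite{GR} also gives formulas for $\cD_i$ and $\cO_i$,
according to which
\[
(\un-P)\cK(\cH_i)(\un-P)\otimes\cT_i\subseteq\cD_i.
\]
This is false whenever $P\ne\un$, hence whenever $\Lambda_i^1$ is not empty.
Let $p$ be the projection onto an irreducible subspace of $\cH_i$ on which $W$
is nontrivial, and let $t\in\cT_i$ be a nonzero projection. Then $p\otimes t$
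lies in the left hand side. It is gauge invariant, so
$\Phi(p\otimes t)=p\otimes t\neq0$, and $p\otimes t\notin\cD_i$ by (\ref{D}).
The same example, without $t$, applies to the finite lattice statements in
Theorems~4.12--4.14 of~\cite{GR}.

The cause is the relation $U_\gamma P=P$. In the proof of Theorem~4.12
of~\cite{GR} it is checked in the representation on $\cH_i$ and then used in
the crossed product. That representation is faithful on $\cK(\cH_i)$, but not
on the crossed product, where $U_\gamma A=A$ with $\gamma\ne e$ and $A$ in the
coefficient algebra forces $A=0$.

The formulas become true once $U_\gamma$ is replaced by the concrete unitary
$W_\gamma$. Let $\cT_i$ act faithfully on a Hilbert space $\cH'$. On
$(\cH_i\otimes\cH')\oplus\C$ let $\fA_i$ act by $A\oplus0$, and put
\[
\wh U_\gamma:=(W_\gamma\otimes\un)\oplus1,\qquad
\wh P:=\int_{\Gamma_i}\wh U_\gamma\,d\gamma=(P\otimes\un)\oplus1,\qquad
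\wh Q:=\un-\wh P.
\]
The summand $\C$ keeps track of the adjoined identity. Let $\wh\cF_i$ be the
C*-algebra generated by $\fA_i$ and $\wh U_{\Gamma_i}$, and let
$\cJ_i:=[\wh U_\gamma-\un\mid\gamma\in\Gamma_i]$, which is a C*-algebra. The
constraints $\wh U_{\Gamma_i}$ are first class, since they fix the summand
$\C$.

\begin{Proposition}
\label{Concrete}
The constraint data of $(\wh\cF_i,\wh U_{\Gamma_i})$ are
\[
\wh\cD_i=\wh Q\fA_i\wh Q+\cJ_i,\qquad
\wh\cO_i=\wh P\fA_i\wh P+\wh Q\fA_i\wh Q+\cJ_i+\C\un.
\]
The map $F\mapsto F\wh P$ induces isomorphisms
\[
\wh\cR_i\cong\big(\cK(\cH_i^G)\otimes\cT_i\big)^+
\qquad\hbox{and}\qquad
\fA_i^\alpha\big/(\fA_i^\alpha\cap\wh\cD_i)\cong\cK(\cH_i^G)\otimes\cT_i.
\]
The same holds with $\cT_i$ replaced by $\C$, i.e.\ for the finite lattice.
\end{Proposition}

\begin{pf}
As $\fA_i$ is a closed ideal of $\wh\cF_i$, we have
$\wh\cF_i=\fA_i+\cJ_i+\C\un$. Clearly $\wh\cN_i\wh P=0$ and
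$\cJ_i\subseteq\wh\cN_i$. Conversely, let $F=A+C+\lambda\un$ with $A\in\fA_i$,
$C\in\cJ_i$ and $F\wh P=0$. The summand $\C$ shows that $\lambda=0$. Hence
$A\wh P=0$ and
\[
A=\int_{\Gamma_i}A(\un-\wh U_\gamma)\,d\gamma\in\wh\cN_i,
\]
the integrand being norm continuous because $A\in\cK(\cH_i)\otimes\cT_i$.
(This use of the integral also occurs in~\cite{SvS}.) Thus
$\wh\cN_i=\{F\in\wh\cF_i\mid F\wh P=0\}$, and the formula for $\wh\cD_i$
follows.

By (T3), every $F\in\wh\cF_i$ which commutes with $\wh P$ lies in $\wh\cO_i$.
Conversely, if $F\in\wh\cO_i$ then $F(\wh U_\gamma-\un)\in\wh\cD_i$, so
$\wh PF(\wh U_\gamma-\un)=0$. Integration gives $\wh PF\wh P=\wh PF$. The same
holds for $F^*$, so $F$ commutes with $\wh P$. This gives the formula for
$\wh\cO_i$.

On $\wh\cO_i$ the map $F\mapsto F\wh P$ is now a *-homomorphism with kernel
$\wh\cD_i$ and range $\wh P\fA_i\wh P+\C\wh P$. Here
$\wh P\fA_i\wh P\cong\cK(\cH_i^G)\otimes\cT_i$ and $\wh P\notin\fA_i$. Since
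$\wh P\fA_i\wh P\subseteq\fA_i^\alpha\subseteq\wh\cO_i$, the image of
$\fA_i^\alpha$ is $\wh P\fA_i\wh P$.
\end{pf}

These are the formulas of Theorem~4.16 of~\cite{GR}, read in $\wh\cF_i$. For
$\cT_i=\C$ they are those of Theorems~4.12 and~4.14, and the second
isomorphism is that of Theorem~4.13, which goes back to~\cite{KR1}. The
proposition concerns one region at a time. We do not claim that the algebras
$\wh\cF_i$ form a system of local quantum constraints.

\section{Conclusion}

For the field algebra of Grundling and Rudolph, the constraining homomorphism
of every local system, and of the full system, is a restriction of the gauge
average. This proves their theorem on the full constraint system, and shows
that every physical observable is a norm limit of local ones.

It also shows what the T-procedure does on the discrete crossed product. It
produces the whole gauge invariant algebra, and so retains every sector
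$\sigma$ in Theorem~\ref{Structure}(i). To retain only the gauge invariant
vectors one must in addition identify the abstract unitaries $U_\gamma$ with
the concrete ones, as in Proposition~\ref{Concrete}.

\end{document}
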